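# Quantized Invariant Actions on Homogeneous Spaces and Global Anomalies

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all invariant topological actions for Goldstone bosons on 4-dimensional spin manifolds, for any compact simply connected group $G$ broken to any closed connected subgroup $H$. The classification includes the exact quantization of the Wess-Zumino-Witten couplings and all discrete terms. It consists of one cubic identity, finitely many congruences on weights, and a finite group computed from the root data of $H$. It contains actions that come neither from a $d$-symbol vanishing on $H$ nor from products of generators of lower degree, and so it corrects D'Hoker's classification as well as refining it. The main step is a necessary and sufficient condition for the cancellation of all anomalies of 4-dimensional Weyl fermions on spin manifolds, valid for every compact connected group. Beyond the perturbative and Witten conditions, it requires one congruence modulo 16 for each pair of $\mathbb Z_2$ summands of the fundamental group, and nothing else.

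## 1. Introduction

When a symmetry $G$ is spontaneously broken to $H$, the low energy fields take values in $G/H$, and their invariant Lagrangian densities are given by the coset construction [1]. The Wess-Zumino-Witten (WZW) term [2] shows that an action can be invariant when its density is not. D'Hoker and Weinberg identified such terms in four dimensions with elements of $H^5(G/H;\mathbb R)$ [3]. Theorem 3 of D'Hoker's subsequent paper [4] states that this space is spanned by products of classes of degrees 2 and 3, together with one class for each invariant symmetric tensor $d_{ABC}$ of $G$ that vanishes on $H$. The corresponding forms were extended to all degrees and gauged in [5].

Real cohomology does not fix the allowed values of the couplings, and it misses discrete terms. These require differential cohomology [6] or, on spin manifolds, bordism [7]. The bordism problem has been solved for particular cosets, notably those of QCD-like theories [8]. Yonekura constructed the term that matches a given anomaly [9]. Davighi and Lohitsiri showed that a product term on $SU(N)\times S^2$ matches no anomaly and encodes a 2-group symmetry instead [10]. To our knowledge, no explicit classification has been given for general $G/H$.

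In the present paper we give one (Theorem 3). Up to discrete theta angles, which we also determine, an action is labelled by a combination $\rho$ of defining representations of $G$, and by one character $\chi_i$ of $H$ for each simple factor of $G$. On generators $t$ of $H$ these must obey

$$\tfrac16\,{\rm tr}_\rho\, t^3+\tfrac12\sum_i\chi_i(t)\,{\rm tr}_i\,t^2=0, \tag{1.1}$$

and $\rho$ must satisfy certain congruences.

The terms of [4] are those for which the two parts of (1.1) vanish separately. There are others. The 7-manifold $SU(3)/U(1)$, with unbroken generator ${\rm diag}(1,1,-2)$, has $b_3=0$, and the $d$-symbol does not vanish on $H$. Yet $b_5=b_2=1$ by Poincaré duality, so Theorem 3 of [4] fails as stated. Over the real numbers the correct condition (1.1) also follows from Cartan's classical model [11]. Our contribution is the classification over the integers.

For this we must decide when a representation of $H$ is free of all anomalies, local and global. The closest result is due to Yuan [12]. He shows that the perturbative conditions and Witten's condition [13] suffice when the torsion of $\pi_1(H)$ is cyclic or the Lie algebra is simple, and that further conditions can occur otherwise. The known example is the trifundamental of a central quotient of $SU(2)^3$. It is Example 11.4 of [12], where it is credited to that paper's ref. 21, which we have not consulted. Theorem 2 below finds all the further conditions, for every compact connected group. Each is an instance of the trifundamental anomaly.

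The paper is organized as follows. In §2 we define the group of topological actions and outline the argument. In §3 we reduce its computation to anomalies and characters. In §4 we find the discrete theta angles and global anomalies of $H$. In §5 we prove the classification and give examples. Disconnected $H$ is discussed in §6, and gauging in §7.

## 2. Topological Actions on Homogeneous Spaces G/H

Throughout, $G=G_1\times\cdots\times G_r$ is compact and simply connected with simple factors $G_i$, and $H$ is a closed subgroup. We count $SU(2)$ as $Sp(1)$, $Spin(5)$ as $Sp(2)$, and $Spin(6)$ as $SU(4)$. The character group ${\rm Hom}(H,U(1))=H^2(BH;\mathbb Z)$ is denoted by $\widehat H$, and we write $\chi(e^{it})=e^{i\chi(t)}$.

Coroots $h_\alpha$ have eigenvalues $\pm1$ in the doublet of the associated $SU(2)$. The *Dynkin index* of a representation under an $SU(2)$ with coroot $h$ is $\frac12{\rm tr}\,h^2$. For a simple factor we use the $SU(2)$ of a long root. The invariant form ${\rm tr}_i$ on $G_i$ is normalized to have index one, so that $\frac12{\rm tr}_i\,t^2$ represents a generator $q_i$ of $H^4(BG_i;\mathbb Z)$. Representations may be virtual.

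Let $\Omega_n$ denote reduced spin bordism. Its Anderson dual $A^n$ is a cohomology theory with exact sequences

$$0\to{\rm Ext}(\Omega_{n-1}(X),\mathbb Z)\to A^n(X)\to{\rm Hom}(\Omega_n(X),\mathbb Z)\to0, \tag{2.1}$$

and it receives a natural map from reduced integral cohomology.

A *topological action* consists of a closed 5-form $\omega$ on $G/H$ and a phase $Z(M,U)$ for each map $U$ from a closed spin 4-manifold $M$ to $G/H$. The phase is multiplicative under disjoint unions, equals one on constant maps, and satisfies

$$Z(\partial Y,U)=\exp 2\pi i\int_Y U^*\omega . \tag{2.2}$$

Modulo integrals of globally defined 4-forms, these actions form the group $A^5(G/H)$ [7]. No term in $p_1(M)$ is needed, because $H^1(G/H;\mathbb R)=0$.

Every class has an invariant representative, by the argument of [6]. Averaging makes $\omega$ invariant. For generators $v,w$ of $G$ we then have $i_{[v,w]}\omega=d\,i_vi_w\omega$. Since $G$ is semi-simple, every $i_v\omega$ is exact, and (2.2) shows that $Z$ is constant along paths in $G$.

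If two invariant actions differ by the integral of a 4-form, that form differs from its average by a closed form, and can therefore be chosen invariant. Thus $A^5(G/H)$ is the group of invariant topological actions modulo those with an invariant density.

A Weyl fermion in a representation $\rho$ of $H$ has an anomaly $[\rho]\in A^6(BH)$ [7,14]. Its real part is the polynomial $\frac16{\rm tr}_\rho t^3-\frac1{24}p_1{\rm tr}_\rho t$. When this vanishes, $[\rho]$ is the character of the finite group $\Omega_5(BH)$ given by

$$\xi(\rho)=\tfrac12(\eta+\dim\ker)\mod\mathbb Z \tag{2.3}$$

for the 5-dimensional Dirac operator.

*Outline of the Construction*

First, we express $A^5(G/H)$ through $A^5(BH)$ and the kernel of a map into $A^6(BH)$. Second, we compute $A^5(BH)$ and reduce $\Omega_5(BH)$ to pairs of cyclic summands of $\pi_1(H)$. Third, we realize the generator for each pair by a bundle over a lens space times a 2-torus, and evaluate (2.3) on it. Finally, we recover $\omega$ by transgression.

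## 3. Reduction to Anomalies and Characters

We use the following standard facts [15].

- $\pi_2(G_i)=0$ and $\pi_3(G_i)=\mathbb Z$.
- $\pi_4(G_i)=0$ unless $G_i=Sp(N)$. In that case it is $\mathbb Z_2$, generated by the composite $S^4\to S^3\to G_i$.
- $\pi_5(G_i)$ is finite unless $G_i=SU(N)$ with $N\ge3$. In that case it is $\mathbb Z$, and the defining representation has ${\rm ch}_3=\pm1$ on the generating bundle over $S^6$.

The space $BG$ is 3-connected. The map from framed to spin bordism is bijective through degree 2 and onto in degree 3. Hence $\Omega_n(BG)=\pi_{n-1}(G)$ for $4\le n\le6$.

In particular, $\Omega_5(BG)$ is generated by unit instantons on $S^4$ times a periodic circle. On these, $\xi$ is half the Dynkin index [13]. From (2.1) we find that $A^5(BG)=0$, and that every element of $A^6(BG)$ is uniquely of the form $[\rho]$ with

$$\rho=\sum_i k_i\,\square_i,\qquad k_i\in\begin{cases}\mathbb Z&G_i=SU(N),\ N\ge3,\\ \mathbb Z_2&G_i=Sp(N),\\ 0&\text{otherwise.}\end{cases} \tag{3.1}$$

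Here $\square_i$ is the defining representation.

**Theorem 1**

*For every closed subgroup $H$ there is an exact sequence*

$$0\to A^5(BH)\to A^5(G/H)\to A^6(BG)\oplus\widehat H^{\,r}\to A^6(BH), \tag{3.2}$$

*whose last map sends $([\rho],\chi_1,\dots,\chi_r)$ to $[\rho|_H]+\sum_i\chi_i\,q_i|_H$. The same holds with integral cohomology in place of $A$.*

The proof is a connectivity argument of the kind introduced by Ganea [16]. The total space of the $G$-bundle $E=EH\times_HG$ over $BH$ is homotopy equivalent to $G/H$. The graph of $BH\to BG$ gives a map of pairs, understood as mapping cylinders,

$$(BH,E)\to(BG\times BH,\ EG\times BH). \tag{3.3}$$

Both pairs are fibred over $BH$, and on each fibre (3.3) induces the canonical map $\Sigma G\to BG$. The homotopy fibre of that map is the join $G*G$ [16], which is 6-connected. By the Serre spectral sequence, the cofibre of (3.3) has no homology below degree 8, and hence no bordism there. Equation (2.1) now gives

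$$A^n(BH,E)=A^n(BG)\oplus A^n(BG\wedge BH),\qquad n\le6 . \tag{3.4}$$

The space $BG\wedge BH$ is 4-connected. For it, $\Omega_5=H_5=H_4(BG)\otimes H_1(BH)$ is finite, and $\Omega_6\to H_6$ is onto with finite kernel. Therefore $A^5(BG\wedge BH)=0$ and

$$A^6(BG\wedge BH)=H^6(BG\wedge BH;\mathbb Z)=H^4(BG;\mathbb Z)\otimes\widehat H=\widehat H^{\,r}.$$

The exact sequence of the pair $(BH,E)$ is then (3.2), its last map being pull-back by the graph. The same steps apply to integral cohomology, since $H^5(BG;\mathbb Z)=0$. This proves Theorem 1.

## 4. Low Dimensional Bordism and the Anomalies of H

In this section $H$ is any compact connected group. Let $\Lambda$ be the cocharacter lattice of a maximal torus, and let $\widetilde H$ be the simply connected cover of $[H,H]$. We choose a decomposition

$$\Gamma=\pi_1(H)=\Lambda/(\text{coroot lattice})=\bigoplus_i C_i \tag{4.1}$$

into cyclic groups of infinite or prime power order. The torsion of $\Gamma$ is the kernel of $\widetilde H\to H$.

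We first show that the Eilenberg-Mac Lane space $K=K(\Gamma,2)$ has

$$\Omega_4(K)={\rm Sym}^2\,\Gamma,\qquad \Omega_5(K)=\bigoplus_{i<j}{\rm Tor}(C_i,C_j). \tag{4.2}$$

The product $xy\in{\rm Sym}^2\Gamma$ is represented by $S^2\times S^2$ with fluxes $x$ and $y$. This is a routine computation, and related ones appear in [12].

In the Atiyah-Hirzebruch spectral sequence, the differentials $d_2$ leaving rows 0 and 1 are dual to $Sq^2$ [17]. For $K_i=K(C_i,2)$ the homology is [18]

| $C_i$ | $H_2$ | $H_3$ | $H_4$ | $H_5$ |
|---|---|---|---|---|
| $\mathbb Z$ | $\mathbb Z$ | 0 | $\mathbb Z$ | 0 |
| $\mathbb Z_n$, $n$ odd | $\mathbb Z_n$ | 0 | $\mathbb Z_n$ | 0 |
| $\mathbb Z_n$, $n$ even | $\mathbb Z_n$ | 0 | $\mathbb Z_{2n}$ | $\mathbb Z_2$ |

For even $n$, the mod 2 cohomology is polynomial on the fundamental class $u$, its Bockstein $v$, the class $Sq^2v$, and generators of higher degree.

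- Since $Sq^2u\ne0$, the term $E_{4,1}$ cancels $E_{2,2}$.
- Since $Sq^2v\neq0$, the term $E_{3,2}$ is killed.
- Since $Sq^1Sq^2v=v^2\ne0$, the class $Sq^2v$ has no integral lift and is non-zero on $H_5(K_i;\mathbb Z)$. So $E_{5,0}$ cancels $E_{3,1}$.
- The generator $\mathbb{CP}^2$ of $E_{4,0}$ maps onto $E_{2,1}$. The kernel is generated by $S^2\times S^2$.

For $C_i=\mathbb Z$ only the first and last steps are needed, and for odd $n$ none is. Thus $\Omega_4(K_i)=C_i$ and $\Omega_5(K_i)=0$.

For $K_i\wedge K_j$ we have $H_4=C_i\otimes C_j$ and $H_5={\rm Tor}(C_i,C_j)$, while $E_{4,1}$ is killed by $\mathbb{CP}^2\times\mathbb{CP}^1$. Triple smash products are 5-connected. The stable splitting of a product now gives (4.2). For $\Gamma=\mathbb Z_n^2$, with fundamental classes $u,u'$ and mod $n$ Bockstein $\beta$, the isomorphism $\Omega_5(K)\cong\mathbb Z_n$ is $\int u\,\beta u'$.

The map $BH\to K$ has 3-connected fibre $B\widetilde H$ and simply connected base, so $\Omega_n(BH,B\widetilde H)=\Omega_n(K)$ for $n\le5$. The group $\Omega_5(K)$ is finite and $\Omega_4(B\widetilde H)=\pi_3(H)$ is free. We obtain exact sequences

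$$0\to\pi_3(H)\to\Omega_4(BH)\to{\rm Sym}^2\Gamma\to0, \tag{4.3}$$

$$\Omega_5(B\widetilde H)\to\Omega_5(BH)\to\bigoplus_{i<j}{\rm Tor}(C_i,C_j)\to0 . \tag{4.4}$$

*Bordism of degree 4*

The group $A^5(BH)$ consists of the $\mathbb R/\mathbb Z$-valued characters of $\Omega_4(BH)$ modulo the real ones. A real character is a Weyl-invariant symmetric bilinear form $B$ on $\Lambda$. It takes the value $B(x,y)$ on $S^2\times S^2$, and $\pm\frac12B(h_\alpha,h_\alpha)$ on the instanton of the root $\alpha$. Subtracting a real character makes any character trivial on $\pi_3(H)$. Hence (4.3) identifies $A^5(BH)$ with the finite group

$$\Theta(H)=\frac{\{\text{symmetric bilinear maps }\Gamma\times\Gamma\to\mathbb R/\mathbb Z\}}{\{B\bmod\mathbb Z:\ B\text{ Weyl-invariant},\ B(h_\alpha,h_\alpha)\in2\mathbb Z\text{ for all }\alpha\}} . \tag{4.5}$$

*Bordism of degree 5*

A central element $a$ of order two in $\widetilde H$ equals $\exp(i\pi\sum_{\alpha\in S(a)}h_\alpha)$ for a unique set $S(a)$ of simple roots. For two such elements we define

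$$c(a,b)=\exp\Big(i\pi\sum_{\alpha\in S(a)\cap S(b)}h_\alpha\Big),\qquad \nu_{ab}(\rho)=\dim\{v\in\rho:\ c(a,b)v=-v\}. \tag{4.6}$$

**Theorem 2**

*Let $\rho$ be a virtual representation of a compact connected group $H$. Then $[\rho]=0$ in $A^6(BH)$ if and only if*

1. *${\rm tr}_\rho t={\rm tr}_\rho t^3=0$ for all generators $t$;*
2. *the Dynkin index of $\rho$ is even on each simple factor;*
3. *$\nu_{ab}(\rho)\equiv0\pmod{16}$ whenever $a$ and $b$ generate two distinct summands of order exactly 2 in (4.1).*

Condition 1 says that the anomaly polynomial vanishes, and we assume it from now on. Condition 2 says that $\xi$ vanishes on $\Omega_5(B\widetilde H)$.

By (4.4), it remains to evaluate $\xi$ on one bundle for each pair $C_i,C_j$ whose orders are powers of the same prime $p$. Let $n$ be the smaller order, and choose $a\in C_i$ and $b\in C_j$ of order $n$. The inclusions induce an isomorphism ${\rm Tor}(\langle a\rangle,\langle b\rangle)\to{\rm Tor}(C_i,C_j)$. We therefore need a bundle with class $ua+u'b$ for which $\int u\,\beta u'$ is a unit modulo $n$.

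*Step 1: reduction to unitary groups.* This step and the clock and shift matrices below are familiar from the theory of almost commuting elements [19].

Write the central elements of $\widetilde H$ as exponentials of combinations of simple coroots. In Bourbaki's numbering, only the following nodes occur:

- $A_l$: all nodes;
- $B_l$: node $l$;
- $C_l$: the odd nodes;
- $D_l$: the odd nodes and the two spinor nodes;
- $E_6$: nodes $1,3,5,6$;
- $E_7$: nodes $2,5,7$.

Each of these subdiagrams is a union of diagrams of type $A$. The centre thus lies in a subgroup $P^+=\prod_jSU(M_j)$ of $\widetilde H$.

The components $a_j,b_j$ of $a,b$ are roots of unity, which generate a group of some order $N_j$ dividing both $n$ and $M_j$. Embed $SU(N_j)$ in $SU(M_j)$ by repeated diagonal blocks, and set $P=\prod_jSU(N_j)$. Then $a,b\in P$, and it suffices to construct a bundle for $P/\langle a,b\rangle$.

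When $p=2$, we divide the factors with $N_j=n$ into three sets:

- $J_1$, where only $a_j$ has order $n$;
- $J_2$, where both $a_j$ and $b_j$ do;
- $J_3$, where only $b_j$ does.

Let $c_s$ be $-1$ in the factors of $J_s$ and $1$ elsewhere. Then $a^{n/2}=c_1c_2$ and $b^{n/2}=c_2c_3$. So $c_1,c_2,c_3$ have a common image $c$ in $P/\langle a,b\rangle$. For $n=2$ this is the element $c(a,b)$ of (4.6). When $p$ is odd we take the sets $J_s$ to be empty.

*Step 2: the bundle.* Let $\zeta=e^{2\pi i/n}$ act on $S^3\subset\mathbb C^2$, with quotient $L$. We shall construct $g_1,g_2\in P$ and $g_3:S^3\to P$ such that

$$g_1^n\in\langle a\rangle,\qquad g_1g_2g_1^{-1}=a\,g_2,\qquad g_1g_3(x)g_1^{-1}=b\,g_3(\zeta x),\qquad g_2g_3(x)=g_3(x)g_2 . \tag{4.7}$$

For $N$ a power of $p$ and $z^N=1$, let $X_N$ be the cyclic shift $e_l\mapsto e_{l-1}$, and let $Z_N(z)={\rm diag}(1,z,\dots,z^{N-1})$. Multiply either matrix by $e^{i\pi/N}$ if its determinant is $-1$. Then $X_NZ_N(z)X_N^{-1}=zZ_N(z)$. In every factor outside $J_3$ we take

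$$(g_1,g_2,g_3)=\big(X_{N_j},\,Z_{N_j}(a_j),\,Z_{N_j}(b_j)\big).$$

In a factor of $J_3$, let $m$ be the order of $a_j$. Then $\ell=n/m$ is even, and $b_j^m$ is a primitive $\ell$-th root of unity. Since $SU(\ell)$ is 2-connected, there is a map

$$f:S^3\to SU(\ell),\qquad f(x)=b_j^m f(\zeta^mx).$$

This map trivializes the sum of $\ell$ copies of a flat line bundle with primitive holonomy over $S^3/\mathbb Z_\ell$. The Chern-Simons invariant of that sum is therefore $\pm\deg f/\ell$ modulo integers. By the Whitney formula it also equals $\binom\ell2w/\ell$ with $w$ odd, which is $\frac12$ modulo integers. Hence $\deg f\equiv\ell/2\pmod\ell$. Modifying $f$ near one orbit, we arrange that $\deg f=\ell/2$.

On $\mathbb C^m\otimes\mathbb C^\ell$ we now take

$$g_1=X_m\otimes1,\qquad g_2=Z_m(a_j)\otimes1,\qquad g_3(x)=\epsilon\ {\rm diag}\big(b_j^{\,l}f(\zeta^lx)\big)_{l=0}^{m-1},$$

where the constant phase $\epsilon$ sets the determinant to one. The relations (4.7) follow by substitution. Moreover $g_1^n=g_2^n=1$ for odd $p$, and $g_1^n=g_2^n=c_1c_2=a^{n/2}$ for $p=2$.

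By (4.7), the $g_s$ lift the action of $\mathbb Z_n\times\mathbb Z^2$ on $S^3\times\mathbb R^2$ to the trivial $P/\langle a,b\rangle$-bundle. The quotient is a bundle over

$$Y=L\times S^1\times S^1 .$$

Let $x_1,x_2,x_3$ be the standard generators of $H^1(Y;\mathbb Z_n)$. The central factors in (4.7) give $u=\pm x_1x_2+y$ and $u'=\pm x_1x_3$, where $y$ is pulled back from $L$. Thus $\int_Y u\,\beta u'=\pm\int_Lx_1\beta x_1$ is a unit, as required. We give the circle with holonomy $g_2$ the bounding spin structure.

*Step 3: the phase.* Decompose $\rho$ into eigenspaces $\rho^\vartheta$ of $g_2$, with eigenvalues $e^{2\pi i\vartheta}$ and $0\le\vartheta<1$. Each is preserved by $g_1$ and $g_3$. It defines a bundle over $L\times S^1$, tensored with a flat line bundle over the remaining circle.

For trivial holonomy such a product extends over a disc, and $\xi=0$. Turning on the holonomy changes $\xi$ by $\vartheta$ times the index on $L\times S^1$, up to an overall sign, by the Atiyah-Patodi-Singer theorem [14].

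Passing to the cover $S^3\times S^1$ shows that this index is $1/n$ times the winding number of $g_3$ in $\rho^\vartheta$. Let $I$ denote the sum, over $j\in J_3$, of the Dynkin indices under the upper left $SU(2)$ of the $j$-th factor. In such a factor, $g_3$ has degree $\ell/2$ in each of $m$ blocks. The blocks are permuted cyclically by $g_1$, so they have equal Dynkin indices in $\rho^\vartheta$. The winding number is therefore $\frac n2I(\rho^\vartheta)$, and

$$\xi(\rho)=\pm\tfrac12\sum_\vartheta\vartheta\,I(\rho^\vartheta). \tag{4.8}$$

For odd $p$ this vanishes, since $J_3$ is empty.

For $p=2$, write $g_2=e^{2\pi it}$ with $t$ diagonal and traceless in every factor, and of the form $t_j\otimes1$ in the factors of $J_3$. Let $\rho_\tau$ be the eigenspace of $t$ with eigenvalue $\tau$, so that $\vartheta=\tau-\lfloor\tau\rfloor$. The sum $\sum_\tau\tau I(\rho_\tau)$ is a sum of components of the cubic trace, and vanishes by condition 1. We are left with

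$$e^{2\pi i\xi(\rho)}=(-1)^{F(\rho)},\qquad F(\rho)=\sum_\tau\lfloor\tau\rfloor\,I(\rho_\tau). \tag{4.9}$$

*Step 4: the parity of $F$.* The function $F$ is additive and is defined without condition 1. We may thus evaluate it on an irreducible representation $\sigma$ of $P/\langle a,b\rangle$. There are two cases.

Suppose $c=+1$ on $\sigma$. Each factor of $J_3$ contains a block-diagonal $SU(2)^{n/2}$ that commutes with $t$. The product of the elements $-1$ of all these $SU(2)$'s is $c_3$. So every irreducible constituent of $\sigma_\tau$ under these groups has an even number of half-integer spins. Consider its Dynkin index under one $SU(2)$. If the spin there is an integer, the index is even. Otherwise some other spin is a half-integer, the multiplicity is even, and again so is the index. Hence $F(\sigma)$ is even.

Suppose $c=-1$ on $\sigma$. Write $\sigma=\sigma'\otimes\sigma''$, where $\sigma''$ represents the factors of $J_3$ and $\sigma'$ the others, and put $D=\dim\sigma'$.

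Since $c_1=c_2=-1$, each of $J_1$ and $J_2$ contains a factor in which $a_j$ acts by a primitive $n$-th root of unity. By (4.7), the spectrum of $g_2$ in such a factor is invariant, with multiplicities, under all $n$-th roots of unity. The same invariance then holds on $\sigma'$, and $n^2$ divides $D$.

An eigenvalue $\tau''$ of $t$ on $\sigma''$ lies in $\frac1n\mathbb Z$. As $\tau'$ runs over the $D$ eigenvalues on $\sigma'$, the numbers $\tau'+\tau''$ lie in $\frac1n\mathbb Z$, because $g_2^n=1$ on $\sigma$. They are equally distributed modulo one. Since $\sum\tau'=0$, we get

$$\sum_{\tau'}\lfloor\tau'+\tau''\rfloor=D\tau''-\frac{D(n-1)}{2n}\equiv\frac D{2n}\pmod2,$$

and therefore

$$F(\sigma)\equiv\frac D{2n}\,I(\sigma'')\pmod2 . \tag{4.10}$$

For $n\ge4$ the right side is even, so there is no anomaly.

For $n=2$, $I(\sigma'')$ is the Dynkin index under the diagonal $SU(2)$ of the factors in $J_3$. Under that group $\sigma''$ contains only half-integer spins. A constituent of even dimension $d$ has index $d(d^2-1)/6\equiv d/2\pmod 2$. Thus $F(\sigma)\equiv\frac18\dim\sigma$. Combining the two cases gives

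$$e^{2\pi i\xi(\rho)}=(-1)^{\nu_{ab}(\rho)/8}\qquad(n=2). \tag{4.11}$$

Finally, suppose that $n=2$ but one summand is larger, say $b=b'^2$ with $b'\in C_j$. Take an irreducible constituent of $\rho$ under $P^+$ on which $c=-1$. Each $J_s$ contains a factor in which $-1$ acts as $-1$. For $s=2,3$, the element $b'_j$ then acts by a primitive fourth root of unity. Representations of $SU(M_j)$ have determinant one, so the three dimensions are divisible by 2, 4 and 4. Hence 32 divides $\nu_{ab}(\rho)$, and (4.11) is trivial.

Only pairs of summands of order exactly 2 remain. For them, the triviality of (4.11) is condition 3. This proves Theorem 2.

## 5. The Quantized Actions and the d-Symbol

Represent the Goldstone field locally by $U\in G$. Split $U^{-1}dU=V+\phi$ into its parts along and orthogonal to the Lie algebra of $H$, and put $W=dV+V^2$.

**Theorem 3**

*Let $G$ be compact and simply connected, and let $H$ be closed and connected. The invariant topological actions on $G/H$ fit into an exact sequence*

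$$0\to\Theta(H)\to A^5(G/H)\to\mathcal L(G,H)\to0 . \tag{5.1}$$

*Here $\Theta(H)$ is the group (4.5) of discrete theta angles. The group $\mathcal L(G,H)$ consists of the pairs $(\rho,\chi)$, with $\rho$ as in (3.1) and $\chi\in\widehat H^{\,r}$, such that*

*(a) equation (1.1) holds for all generators $t$ of $H$;*

*(b) the Dynkin index of $\rho$ is even on each simple factor of $H$;*

*(c) $\nu_{ab}(\rho)\equiv0\pmod{16}$ for each pair of $\mathbb Z_2$ summands in (4.1).*

*Up to an overall sign convention, the 5-form of the action labelled by $(\rho,\chi)$ may be taken to be*

$$\omega(\rho,\chi)=\Big(\frac i{2\pi}\Big)^3\Big[\tfrac16{\rm tr}_\rho\big(\phi W^2-\tfrac12\phi^3W+\tfrac1{10}\phi^5\big)+\tfrac12\sum_i\chi_i(W)\,{\rm tr}_i\big(\phi W-\tfrac13\phi^3\big)\Big]. \tag{5.2}$$

To prove (5.1), we must by Theorem 1 decide when $[\rho|_H]+\sum\chi_iq_i|_H$ vanishes. Since $G$ is semi-simple, ${\rm tr}_\rho t=0$, and the real part of this class vanishes exactly when (a) holds.

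The class is then a character of $\Omega_5(BH)$. All the generators of this group found in §4 have structure group $[H,H]$, on which the $\chi_i$ are trivial. So the class vanishes if and only if $\rho$ is anomaly free on $[H,H]$. By Theorem 2, this is equivalent to (b) and (c).

To obtain (5.2), consider the connections $V+s\phi$ for $0\le s\le1$. The one at $s=1$ is flat, which gives the curvature

$$F_s=(1-s)(W-s\phi^2).$$

Attach the cylinder $G/H\times[0,1]$ to $BH$ at $s=0$, and extend the universal connection over it by this family. At $s=1$ the connection is trivial.

The real relative class determined by $(\rho,\chi)$ in (3.4) is then represented by the Chern-Weil form

$$\Big(\frac i{2\pi}\Big)^3\Big[\tfrac16{\rm tr}_\rho\mathcal F^3+\tfrac12\sum_i\chi_i(W)\,{\rm tr}_i\mathcal F^2\Big],\qquad \mathcal F=F_s+ds\,\phi .$$

By (a) this form vanishes on $BH$. Its class is therefore the coboundary of its integral over $s$. The integrals $3\int{\rm tr}(\phi F_s^2)\,ds$ and $2\int{\rm tr}(\phi F_s)\,ds$ are the two traces in (5.2). The coboundary is injective on real cohomology because $H^5(BH;\mathbb R)=0$. This proves Theorem 3.

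The two traces in (5.2) are the forms (5.12) and (4.10) of [4], up to normalization. Their differentials are $-{\rm tr}_\rho W^3$ and $-{\rm tr}_iW^2$. Only the combination (5.2) has to be closed, which is the possibility omitted there.

If $G$ has no symplectic factor, $\mathcal L$ is free and (5.1) splits. Otherwise (5.1) still enumerates all the actions, but we have not determined whether it splits.

*Space-times without spin structure*

The same method computes $H^5(G/H;\mathbb Z)$. Its torsion subgroup is $H^5(BH;\mathbb Z)$. Modulo torsion it consists of the forms $\omega(2\rho,\chi)$, where $\rho$ involves only the factors $SU(N)$ with $N\ge3$, the pair $(2\rho,\chi)$ obeys (a), and

$$\sum_{\alpha\in S(a)}\tfrac12{\rm tr}_\rho\,h_\alpha^2\equiv0\pmod8 \tag{5.3}$$

for the element $a$ of order two in each summand of (4.1) of even order.

To see this, note that $H_5(BG)=H_5(B\widetilde H)=0$, by the Hurewicz theorem and the description of $\pi_4$ in §3. So $H^6(BG;\mathbb Z)$ consists of the classes $c_3(\rho)$, which map to $2[\rho]$, and $H_5(BH)=H_5(K)$. We must evaluate the torsion class $c_3(\rho)$ of $[H,H]$ on $H_5(K)$.

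It vanishes on the manifolds $Y$, because $2\xi=0$ there by (4.9). The remaining generators lie in the groups $H_5(K_i)=\mathbb Z_2$. Each comes from $BSO(3)$, through the diagonal $SU(2)$ of the roots in $S(a)$, since $Sq^2v$ pulls back to $Sq^2w_3$. If $I$ is the left side of (5.3), then on $BSO(3)$ we have $c_2=-\frac I4p_1$, and so

$$c_3\equiv Sq^2c_2=\tfrac I4\,w_3^2\pmod2 .$$

The group $H^6(BSO(3);\mathbb Z)=\mathbb Z_2$ is detected by $w_3^2$, which gives (5.3).

*Examples*

1. For $SU(N)/SO(N)$ with $N\ge5$, every level $k$ is allowed and $\Theta=\mathbb Z_2$. For $SU(3)/SO(3)$, (5.3) requires the level to be a multiple of 4 when there is no spin structure. For $SU(N)\times S^2$ with $N\ge3$ we obtain $\mathbb Z^2\oplus\mathbb Z_2$. These agree with [8,9,10].

2. Let $H=U(1)\subset SU(3)$ have weights $m_1,m_2,m_3$, with zero sum and no common factor. Condition (a) reads
$$\tfrac12k\,m_1m_2m_3+\chi R=0,\qquad R=m_1^2+m_1m_2+m_2^2 .$$
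Since $R$ is prime to $m_1m_2m_3$, the group of actions is $\mathbb Z$, generated by $(k,\chi)=(R,-\frac12m_1m_2m_3)$. For the example of §1 this is $(3,1)$.

3. Let $G=SU(2)^3$, and let $H$ be the torus $t_1+t_2+t_3=0$. There is no $d$-symbol and $b_3=0$. Nevertheless $\sum\chi_i(t)t_i^2=0$ has a lattice of solutions of rank two, one of them being $\chi=(t_2-t_3,\,t_1,\,-t_1)$. The group of actions is $\mathbb Z^2\oplus\mathbb Z_2^3$.

4. Let $H=SU(2)^3/\mathbb Z_2^2$ be embedded in $SU(8)$ by the trifundamental. Conditions (a) and (b) hold at every level, but $\nu_{ab}=8k$, so $k$ must be even. For the same $H$ in $Sp(4)\subset SU(8)$, condition (c) shows that no action matches the Witten anomaly of $G$, although the Witten anomalies of $H$ all cancel.

## 6. Non-simply Connected G/H

If $H$ is disconnected, Theorem 1 and the derivation of (5.2) apply unchanged. The groups $A^5(BH)$ and $\Omega_5(BH)$ are finite. So the pairs $(\rho,\chi)$ that label actions form a subgroup of finite index among the solutions of (1.1), and their forms (5.2) span $H^5(G/H;\mathbb R)$.

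Let $H_0$ be the identity component, and let $N$ be the order of $H/H_0$. The transfer for the covering $G/H_0\to G/H$ gives

$$A^5(G/H)[1/N]=\big(A^5(G/H_0)[1/N]\big)^{H/H_0}. \tag{6.1}$$

Theorem 3 thus settles the problem away from the primes dividing $N$. At those primes, (3.2) reduces it to the bordism of $BH$, for which we give no closed formula.

## 7. Gauging the Quantized Actions

An anomaly matching term, as constructed in [9], is specified by an anomaly of $G$ together with a trivialization on $H$. These data form the relative group $A^6(BG,BH)$. Switching off the gauge field maps this group to $A^6(\Sigma(G/H))=A^5(G/H)$.

*This map is injective, and its image consists exactly of the actions with $\chi=0$.* Indeed, since $A^5(BG)=0$, we have the exact sequence

$$0\to A^5(BH)\to A^6(BG,BH)\to A^6(BG)\to A^6(BH). \tag{7.1}$$

The first component of (3.3) maps (7.1) to (3.2). It acts by the identity on the two outer terms, and by the inclusion of $A^6(BG)$ on the third. A diagram chase gives the claim.

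The role of $\chi$ can be seen on differential forms. Introduce a gauge field $\mathcal A$ with curvature $F$, and split $U^{-1}(d+\mathcal A)U=\bar V+\bar\phi$. Let $\bar W$ be the curvature of $\bar V$. Transgression along $\bar V+s\bar\phi$ produces a gauge invariant form $\bar\omega$, which reduces to (5.2) at $\mathcal A=0$. By (1.1),

$$d\bar\omega=\Big(\frac i{2\pi}\Big)^3\Big[\tfrac16{\rm tr}_\rho F^3+\tfrac12\sum_i\chi_i(\bar W)\,{\rm tr}_iF^2\Big]. \tag{7.2}$$

The first term is the usual anomaly. The second depends on the Goldstone field.

For connected $H$, expand $\chi_i=\sum_l\kappa_{il}e_l$ in a basis of $\widehat H$. The closed 2-forms $j_l=\frac i{2\pi}e_l(\bar W)$ are the currents of the 1-form winding symmetries. Couple them to 2-form backgrounds whose field strengths obey

$$d\mathcal H_l=\sum_i\kappa_{il}\,q_i(F), \tag{7.3}$$

where $q_i(F)$ is the Chern-Weil form of $q_i$. The differential of $\bar\omega-\sum_lj_l\mathcal H_l$ is then the first term of (7.2) alone.

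Equation (7.3) describes a 2-group with Postnikov coefficients $\kappa_{il}$ [20]. The mechanism found in [10] for product terms therefore accounts for every action with $\chi\neq0$. In general it cannot be separated from the anomaly. On the space $SU(3)/U(1)$ of §1 the two coefficients are tied by $k=3\kappa$, so that neither occurs without the other.
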